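\documentclass[12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pstep}[1]{\par\medskip\noindent Step #1.\ }

\title{Pure-Strategy Equilibrium in\\Multiunit Auctions with Risk Aversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Risk aversion can leave a multiunit discriminatory auction with no monotone equilibrium. We prove that a pure-strategy equilibrium nevertheless exists for every profile of strictly increasing concave utilities, whenever the bidders' vectors of marginal values are independent and have densities. Under full support, every equilibrium is pure. The results extend to a perfectly divisible good. The dimension of private information is decisive. If one bidder has a smooth utility with nonconstant absolute risk aversion, there are independent scalar signals, with marginal values strictly increasing in them, under which a mixed equilibrium exists but no pure equilibrium does.
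\end{abstract}

\section{Introduction}

Governments sell debt, and allocate import quotas, through discriminatory auctions, in which each bidder submits a demand schedule and pays her own accepted bids. Economists who evaluate these markets usually model the schedule as a function of the bidder's private values \citep{HortacsuMcAdams2010}. They also find that bidders are risk averse \citep{ArmantierSbai2006,Hafner2023}. It is therefore important to know whether these two features are compatible with equilibrium.

With independent private values, risk-neutral bidders have a monotone pure-strategy equilibrium \citep{Reny1999,McAdams2003,McAdams2006}. Risk-averse bidders have a mixed equilibrium \citep{JacksonSwinkels2005}. By changing the order on types, \citet{Reny2011} obtains a pure equilibrium for risk-averse bidders under uniform pricing. Under discriminatory pricing, his result requires constant absolute risk aversion (CARA). Recently, \citet{HeSunXu2026} have shown that any strictly risk-averse bidder can destroy all monotone equilibria of the discriminatory auction, even when the type densities are bounded above and away from zero. Their theorem leaves open whether any pure equilibrium survives. To our knowledge, no general existence result is available outside the risk-neutral and CARA cases.

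We answer this question with two theorems. The first says that a pure equilibrium always exists when types have densities. It allows any number of bidders and units, asymmetric distributions, and arbitrary strictly increasing concave utilities, differentiable or not. If the distributions have full support, then in every equilibrium almost every type has a unique best reply, so all equilibria are pure. The theorem also holds in the share auction of \citet{Wilson1979}, where types and bids are functions, under an infinite-dimensional version of the density assumption.

The second theorem shows that the density assumption cannot be weakened to atomlessness. Suppose each bidder observes a scalar signal that raises all her marginal values. Take any number of bidders and units greater than one, and let one bidder have a smooth utility that is not CARA on the relevant range. We construct independent signals under which there is no pure equilibrium at all, monotone or not. A mixed equilibrium exists, so the failure is not caused by the treatment of ties.

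The existence argument rests on two effects that reinforce each other. Compare two bid schedules. Switching from the first to the second moves the allocation toward those quantities for which the second offers relatively more money. At the quantities where it costs more, the second schedule also leaves the bidder poorer, so her marginal utility is higher. A suitable change in her values therefore strictly favors the second schedule. Hence a type who is indifferent between two optimal schedules with different outcomes sits at a kink of her value function, and such types are rare. The required change in values depends on the two schedules. This is why the argument needs no order on types, and why a single dimension of private information is not enough.

Our approach is related to several earlier ones. Classical purification theorems require finitely many actions \citep{RadnerRosenthal1982,MilgromWeber1985} and can fail with a continuum \citep{KhanRathSun1999}. \citet{deCastro2012} derives pure equilibria of multiunit auctions from a richness condition on types, and \citet{MeneghelTourky2019} extend Reny's method beyond monotone strategies. Deducing uniqueness of a maximizer from differentiability of a value function is standard in optimal transport \citep{Brenier1991,GangboMcCann1996}. Our contribution is to show that risk aversion and the discriminatory rule together supply the injectivity that this method needs. The forced randomization in our second theorem resembles the splitting of mass in transport between curves \citep{GangboMcCann2000}. For divisible goods, \citet{Woodward2016} and \citet{PyciaWoodward2026} study pure equilibria with risk-neutral bidders, while \citet{Hafner2023} treats risk aversion with distributional strategies and a bounded number of bid steps. We borrow several devices from \citet{HeSunXu2026} and identify them where they are used.

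Section~\ref{sec:model} sets up the auction. Section~\ref{sec:existence} gives the existence theorem and its key lemma. Section~\ref{sec:scalar} turns to scalar signals, and Section~\ref{sec:conclusion} concludes. The remaining proofs are in Appendix~\ref{app}.

\section{The model}\label{sec:model}

A supply $m>0$ is sold to $n\ge2$ bidders. The good is either \emph{divisible}, or consists of an integer number $m$ of \emph{indivisible} units. A \emph{schedule} is a nonincreasing, right-continuous function from $[0,m)$ to $\R_+$. In the indivisible case it must be constant on each interval $[j-1,j)$, so it is an ordered vector with $m$ coordinates. We identify a schedule with its integral, written with the corresponding capital letter: $B(q)=\int_0^q b$.

Bidder $i$'s type is a schedule $v_i\le1$ of marginal values. Types are private and independent. Let $\mathcal X$ be the space of continuous functions on $[0,m]$ that vanish at zero, with the supremum norm. In the indivisible case, restrict $\mathcal X$ to functions that are affine on each $[j-1,j]$. The possible total value functions $V_i$ form a compact set $\mathcal T\subset\mathcal X$.

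Each bidder submits an arbitrary schedule $b_i$. The highest marginal bids are accepted until supply is exhausted. Ties between bidders are broken by a uniformly random priority order, independent of types. Formally, let $D_i(p)$ be the total quantity that rivals demand at prices above $p$, plus the quantity that rivals of higher priority demand at exactly $p$. Bidder $i$ wins unit $q$ if $q+D_i(b_i(q))<m$. The units she wins form an initial interval, of length $Q_i$. Her payoff is
\[
u_i\bigl(V_i(Q_i)-B_i(Q_i)\bigr),
\]
where $u_i:\R\to\R$ is strictly increasing and concave. On every bounded interval, the slopes of $u_i$ are therefore bounded above and away from zero. With indivisible units, this is the discriminatory auction of \citet{HeSunXu2026}.

We use two properties of the allocation rule.
\begin{enumerate}
\item[(P1)] Given the rivals' bids and the priority, whether bidder $i$ wins unit $q$ depends on her schedule only through $b_i(q)$. A higher $b_i(q)$ helps her, and higher rival bids hurt her.
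\item[(P2)] The allocation belongs to the set $\mathcal A(B)$ of maximizers of $\sum_iB_i(x_i)$ subject to $x\ge0$ and $\sum_ix_i=m$. This correspondence has a closed graph. Its elements fill all bids above a common clearing price and none below it. Thus, if two of them give $i$ different quantities, then $b_i$ equals the clearing price between these quantities, and some rival's bid equals that price on a nondegenerate interval.
\end{enumerate}

A strategy assigns a lottery over bids to each type, measurably. A profile is an \emph{equilibrium} if almost every type's lottery is concentrated on best replies. It is \emph{pure} if almost all these lotteries are degenerate. A bid is \emph{capped} if $b_i\le v_i$, and an equilibrium has \emph{no overbidding} if bids are capped almost surely. Deviations are never restricted.

With indivisible units, call a type distribution \emph{regular} if it has a density with respect to $m$-dimensional Lebesgue measure. With a divisible good, call it regular if it vanishes on the null sets of \citet{Aronszajn1976}. A Borel set $E\subset\mathcal X$ is null in this sense if, for every sequence $(H_j)$ with dense linear span, $E$ is a union of Borel sets $E_j$ such that each line parallel to $H_j$ meets $E_j$ in a set of length zero. For example,
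\[
v(q)=\frac34-\frac q{2m}+\sum_{j\ge0}\xi_j\cos\frac{j\pi q}{m}
\]
has a regular distribution if the $\xi_j$ are independent and have densities on $[-2^{-j-4},2^{-j-4}]$. To see this, take $H_j$ to be the integral of the $j$th cosine and condition on all coefficients but one.

A real-valued Lipschitz function on an open subset of a separable Banach space is G\^ateaux differentiable outside an Aronszajn null set \citep{Aronszajn1976}. Together with Rademacher's theorem, this shows that every locally Lipschitz function on $\mathcal X$ is G\^ateaux differentiable almost surely under a regular distribution. Closed hyperplanes are null, so a regular distribution also satisfies
\begin{equation}\label{eq:noatom}
\Prb(v_i=p\text{ on }I)=0\quad\text{for every }p\text{ and every nondegenerate interval }I.
\end{equation}

\section{Full-dimensional types}\label{sec:existence}

Our main result places no restriction on the form or degree of risk aversion.

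\begin{theorem}[Existence and purity]\label{thm:existence}
Let the good be divisible or indivisible, and let every type distribution be regular.
\begin{enumerate}
\item[(a)] There is a pure-strategy equilibrium with no overbidding.
\item[(b)] In every equilibrium, any two best replies of almost every type yield the same quantity and payment almost surely. Every no-overbidding equilibrium has a pure counterpart with almost surely the same allocation and payments.
\item[(c)] Suppose also that
\begin{equation}\label{eq:low}
\Prb(v_i(0)<a)>0\quad\text{for every }a>0\text{ and every }i.
\end{equation}
Then, in every equilibrium, almost every type has a unique best reply. In particular, every equilibrium is pure.
\end{enumerate}
\end{theorem}

Full support implies \eqref{eq:low} when units are indivisible. The theorem therefore describes what happens in the known counterexamples to monotonicity.

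\begin{corollary}
In each full-support discriminatory auction constructed in Theorem~2 of \citet{HeSunXu2026}, an equilibrium exists, every equilibrium is pure, and none is monotone.
\end{corollary}

We begin with a familiar observation about overbids.

\begin{lemma}\label{lem:cap}
Fix a type $v$, a bid $b$, the rivals' bids, and the priority. The capped bid $\min\{b,v\}$ yields at least as much surplus as $b$. It yields strictly more unless it wins the same quantity and agrees with $b$ on the units won.
\end{lemma}

\begin{proof}
Surplus is the integral of value minus bid over the units won. By (P1), capping does not affect the contribution of units with $b\le v$. Units with $b>v$ contribute zero after capping, and contributed a negative amount before if they were won. So surplus is unchanged only if $b\le v$ on the units won by $b$. The capped bid then wins those units and no others.
\end{proof}

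Now fix a bidder, drop her index, and fix any distribution of rival bids that is independent of her type. Let $U(V,B)$ be her expected utility, and define
\[
W(V)=\sup_{B\in\mathcal T}U(V,B),\qquad V\in\mathcal X.
\]
The functions $U(\cdot,B)$, $B\in\mathcal T$, have a common Lipschitz constant on each bounded set, and so does $W$. By Lemma~\ref{lem:cap}, $W(V)$ is the supremum over all bids when $V\in\mathcal T$. The next lemma is the core of the paper.

\begin{lemma}\label{lem:key}
Suppose $W$ is G\^ateaux differentiable at $V\in\mathcal T$. Let $B$ and $B'$ be best replies at $V$, winning the random quantities $Q$ and $Q'$. Then $Q=Q'$ almost surely, and $b=b'$ on $[0,\bar q)$, where $\bar q$ is the essential supremum of $Q$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cap}, capping a best reply almost surely changes neither its quantity nor its winning bids. We may thus assume that both bids are capped. Put $S=V-B$, $S'=V-B'$, and $\Delta=B'-B=S-S'$.

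Fix the rivals' bids and the priority. If $Q'>Q$, each unit between these quantities is won by $b'$ and lost by $b$, so $b'>b$ there by (P1). If $Q'<Q$, then $b'<b$ between them. Integrating gives
\begin{equation}\label{eq:revealed}
\Delta(Q')\ge\Delta(Q),\qquad\text{with equality only if }Q'=Q.
\end{equation}

Where $\Delta(q)\ne0$, define
\[
g(q)=\frac{u(S(q))-u(S'(q))}{\Delta(q)},\qquad H(q)=\frac{\Delta(q)}{g(q)},
\]
and set $H(q)=0$ elsewhere. The slopes $g(q)$ have a lower bound $\ell>0$. Hence $H$ is continuous and $H(0)=0$. In the indivisible case only integer quantities occur, so we use this definition at integers and interpolate. In both cases $H\in\mathcal X$.

Let $0<\eta\le\ell$. At each possible quantity, $S'+\eta H$ lies the fraction $\eta/g\le1$ of the way from $S'$ to $S$, and $S-\eta H$ lies the same fraction of the way from $S$ to $S'$. Concavity gives
\[
u(S'+\eta H)\ge u(S')+\eta\Delta,\qquad u(S-\eta H)\ge u(S)-\eta\Delta.
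\]
These inequalities are trivial where $\Delta=0$. Evaluate the first at $Q'$ and the second at $Q$. Since both bids are optimal at $V$,
\begin{align*}
W(V+\eta H)&\ge U(V+\eta H,B')\ge W(V)+\eta\,\E\Delta(Q'),\\
W(V-\eta H)&\ge U(V-\eta H,B)\ge W(V)-\eta\,\E\Delta(Q).
\end{align*}
Add these inequalities, divide by $\eta$, and let $\eta\downarrow0$. Differentiability yields $\E[\Delta(Q')-\Delta(Q)]\le0$. By \eqref{eq:revealed}, $Q'=Q$ almost surely.

By (P1), the bid $\min\{b,b'\}$ wins this same quantity. Unless $b=b'$ on $[0,\bar q)$, it never costs more than either bid and, with positive probability, costs strictly less than one of them. That would contradict optimality.
\end{proof}

Under a regular distribution, Lemma~\ref{lem:key} applies to almost every type, whatever the rivals do. Any randomization is then confined to bids that never win. Such bids still matter, because they may deter a rival's deviation. In the appendix we remove this randomization by raising them. It remains to supply a mixed equilibrium.

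\begin{proposition}\label{prop:mixed}
If every type distribution satisfies \eqref{eq:noatom}, there is a no-overbidding equilibrium, possibly in mixed strategies.
\end{proposition}

For indivisible units this is essentially due to \citet{JacksonSwinkels2005}. The appendix gives a proof that also covers the divisible good.

\section{Scalar signals}\label{sec:scalar}

In this section units are indivisible. A type distribution comes from a \emph{scalar signal} if the bidder observes a real number that has a density, and each of her $m$ marginal values is a continuous, strictly increasing function of that number. Such a distribution satisfies \eqref{eq:noatom}, but it is not regular when $m\ge2$. For risk-neutral bidders, one-dimensional signals are no obstacle to monotone equilibrium \citep{McAdams2006}. With risk aversion, they can preclude every pure equilibrium.

\begin{theorem}[Nonexistence with scalar signals]\label{thm:scalar}
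Fix $n\ge2$, $m\ge2$, and the utilities. Suppose that $u_1$ is twice continuously differentiable and that $-u_1''/u_1'$ is not constant on $(0,m-1)$. There are independent scalar signals under which the auction has a mixed equilibrium but no pure-strategy equilibrium.
\end{theorem}

The theorem imposes neither monotonicity nor a restriction on overbidding, and the other bidders may be risk neutral. The following example explains the mechanism informally. The proof is in the appendix.

\begin{example}
Let $n=m=2$ and $u_1(x)=x-e^{-x}$. Bidder 1's marginal values are close to $X=3/4$ and $Y=1/2$. Her signal mainly moves the first of them. Bidder 2 values one unit at about $3/4$ and the other at almost nothing.

Bidder 1 is practically sure of one unit, so she bids the same amount $c$ for both. Her surplus is about $X-c$ if she loses the second unit and $X+Y-2c$ if she wins it. In equilibrium her bids must fill an interval close to $[0,1/4]$, since her rival would exploit any gap. Each of these bids gives her a lottery $S$ whose certainty equivalent is nearly $X$. The lottery is safe at the two ends of the interval and risky in between.

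Her signal sorts her among these bids according to the marginal value of $X$. In the limit, this is
\[
\E u_1'(S)=1+\E S-\E u_1(S)=u_1'(X)+(\E S-X).
\]
The last term is the risk premium. It vanishes at both ends and is positive in between, so a given premium is attained both at a low bid and at a high bid. Higher signals choose higher premia. To fill both sides of the interval, a type must randomize between a low bid and a high bid. Dividing the signals into two sets cannot replace this randomization, because each set would need a share bounded away from zero in every small interval of signals.
\end{example}

\begin{remark}
By Theorem~\ref{thm:existence}, any independent perturbation of the values that gives them densities restores pure equilibrium, however small the perturbation is.
\end{remark}

\begin{remark}
Our construction gives a small probability to values near zero, which excludes overbidding. The signal densities of bidders 1 and 2 vanish between this low region and their main region. Theorem~\ref{thm:scalar} does not cover profiles in which all bidders have CARA utilities, and we leave that case open.
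\end{remark}

\section{Conclusion}\label{sec:conclusion}

In the discriminatory auction with independent private values, risk aversion is fully compatible with pure-strategy equilibrium when private information has full dimension. Under full support, modeling bids as functions of values loses no equilibria, although those functions need not be increasing. With scalar signals, the same modeling choice may lose all equilibria. Models of these auctions can therefore accommodate general risk aversion without mixed strategies, but they cannot in general also reduce private information to a single index.

\appendix
\section{Appendix}\label{app}

\subsection{Proof of Proposition~\ref{prop:mixed}}

The elimination of ties follows the approach of \citet{Reny1999} and \citet{JacksonSwinkels2005}, in the form used by \citet[Appendix~A]{HeSunXu2026}.

\pstep{1} We solve a perturbed auction. Let $\Sigma_i$ be the set of probability measures on the compact set $\{(V,B)\in\mathcal T^2:b\le v\}$ whose first marginal is bidder $i$'s type distribution. It is nonempty, convex, and weakly compact.

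In auction $N$, draw $\xi_1,\ldots,\xi_n$ independently and uniformly from $[0,1/N]$. Allocate as if the schedules were $b_i+\xi_i$, but charge $B_i(Q_i)$. Property (P1), and hence Lemma~\ref{lem:cap}, still holds. A schedule is constant on nondegenerate intervals at only countably many levels. By (P2), for each bid profile the shifted bids almost surely have a unique revenue-maximizing allocation. The closed graph property and dominated convergence then make expected utility continuous in values and bids. Ex ante payoffs are thus continuous and multilinear on $\prod_i\Sigma_i$. The theorem of \citet{Glicksberg1952} gives a Nash equilibrium $\sigma^N$ of this game. By Lemma~\ref{lem:cap}, it is also immune to uncapped deviations.

Pass to a subsequence along which the joint law of values, bids, and quantities converges weakly, to the law of $(V,B,Q^*)$. The pairs $(V_i,B_i)$ are independent, with laws $\sigma_i\in\Sigma_i$, and $Q^*\in\mathcal A(B)$ almost surely. Bidder $i$'s equilibrium payoff converges to $U_i^*=\E u_i\bigl((V_i-B_i)(Q_i^*)\bigr)$.

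\pstep{2} We bound $U_i^*$ from below. Let $Q_i^+(B)$ be $i$'s largest quantity in $\mathcal A(B)$. Let $(V_i,C)$ have any law in $\Sigma_i$, independently of the rivals. For $\delta>0$, consider the deviation $C^\delta(q)=C(q)+\delta q$ in auction $N$.

Use a Skorokhod representation in which the rivals' bids converge almost surely. Every limit point of the resulting allocations lies in $\mathcal A(C^\delta,B_{-i})$. If $x\in\mathcal A(C^\delta,B_{-i})$ and $y\in\mathcal A(C,B_{-i})$, adding their optimality inequalities gives $x_i\ge y_i$. So the limit inferior of $i$'s quantity is at least $Q_i^+(C,B_{-i})$. The function $V_i-C$ is nondecreasing, and the extra payment is at most $m\delta$. Applying Fatou's lemma and letting $\delta\downarrow0$, we obtain
\begin{equation}\label{eq:favorable}
U_i^*\ge\E u_i\bigl((V_i-C)(Q_i^+(C,B_{-i}))\bigr).
\end{equation}

\pstep{3} We show that ties do not matter. Take $(V_i,C)$ to have law $\sigma_i$. Since $Q_i^*\le Q_i^+(B)$, inequality \eqref{eq:favorable} forces $V_i-B_i$ to take the same value at these two quantities almost surely. If they differ, then $v_i=b_i$ between them. By (P2), $v_i$ then equals, on an interval, one of the countably many levels at which a rival's schedule is flat. This has probability zero, by independence and \eqref{eq:noatom} applied to intervals with rational endpoints.

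Hence $Q_i^*=Q_i^+(B)$ for all $i$ almost surely. As all allocations sum to $m$, it follows that $\mathcal A(B)=\{Q^*\}$. So $U_i^*$ is the payoff from $\sigma$ in the original auction. The right side of \eqref{eq:favorable} is at least the actual payoff from the deviation $C$. By Lemma~\ref{lem:cap}, no deviation is profitable ex ante.

Finally, $\mathcal T$ is compact and the functions $U_i(\cdot,B)$, $B\in\mathcal T$, have a common Lipschitz constant on it. For each $\delta>0$, some measurable strategy with finitely many bids is therefore within $\delta$ of $W_i$ at every type. Thus $U_i^*\ge\E W_i(V_i)$, and $\sigma_i$ almost surely selects a best reply. \qed

\subsection{Proof of Theorem~\ref{thm:existence}}

The first lemma adapts an argument of \citet{HeSunXu2026}. It does not require regularity.

\begin{lemma}\label{lem:low}
Under \eqref{eq:low}, every equilibrium has no overbidding, and every positive marginal bid wins with positive probability.
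\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cap}, in equilibrium overbids almost surely do not win. Suppose that $v_i(0)<a<b_i(0)$ with positive probability for some $a$. With positive probability, all rivals' values are also below $a$. On that event a positive quantity is sold at bids above $a$, all of which are overbids. This is impossible, so $b_i(0)\le v_i(0)$ almost surely for every $i$. Consequently, for each $a>0$, all of a bidder's rivals bid below $a$ with positive probability. Every positive marginal bid therefore wins with positive probability, which excludes all overbids.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
\pstep{1} Against any rival strategies, $W_i$ is G\^ateaux differentiable at almost every type. Lemma~\ref{lem:key} gives the first assertion in (b). Under \eqref{eq:low}, Lemma~\ref{lem:low} implies that a best reply vanishes on $[\bar q,m)$. Since all best replies agree on $[0,\bar q)$, this proves (c).

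\pstep{2} Let $\sigma$ be a no-overbidding equilibrium, and fix a bidder $i$. At type $V$, let $\widehat b(q)$ be the essential supremum of $b(q)$ under $\sigma_i(\cdot\mid V)$. This is a schedule, and it is measurable in $V$ because it is a limit of $L^p$ norms. For almost every type and almost every bid $b$ in her lottery, we have $b\le\widehat b\le v$. By Lemma~\ref{lem:key}, $b=\widehat b$ on $[0,\bar q)$.

Thus $\widehat b$ wins every unit that $b$ wins, at the same price, and any further unit adds nonnegative surplus. So $\widehat b$ is a best reply. By Lemma~\ref{lem:key} again, it almost surely wins the same quantity as $b$.

\pstep{3} Replace $\sigma_i$ by $\widehat b$. The supply left to the rivals, and their ranking among themselves, are almost surely unchanged. So are the whole allocation and all payments. By (P1), any capped bid of a rival now wins weakly less than before, and hence yields weakly less surplus. Her equilibrium payoff is unchanged and, by Lemma~\ref{lem:cap}, her best attainable payoff has not risen. The new profile is therefore a no-overbidding equilibrium.

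Repeating Steps 2 and 3 for each bidder in turn completes the proof of (b). Part (a) follows from (b) and Proposition~\ref{prop:mixed}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:scalar}}

Write $u=u_1$ and $k=m-1$, and normalize $u_2(0)=0$. Types and bids are now written as vectors. The limiting contest in Step 1, and its use of three noncollinear points, come from the proof of Theorem~2 in \citet{HeSunXu2026}. They use it to reverse the bids of two types. We use it to force randomization.

\pstep{1} We choose the parameters. If the points $(u(x),u'(x))$ are collinear for $x$ in an interval, then $-u''/u'$ is constant there. Some $x_0\in(0,k)$ has no neighborhood on which this ratio is constant. Hence there are $x_-<X<x_+$, arbitrarily close to $x_0$, at which the three points are not collinear. Put
\[
c^*=(X-x_-)/k,\qquad Y=x_+-X+mc^*,\qquad h=Y/m,\qquad \bar h=(h+Y)/2.
\]
Take the three numbers close enough to $x_0$ that $Y<X/k<1$. Note that $0<c^*<h<\bar h<Y$. For $c\in[0,\bar h]$ and $\kappa\ge0$, define
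\begin{align*}
G(c)&=\frac{u(X)-u(X-kc)}{u(X+Y-mc)-u(X-kc)},\\
\chi(c)&=(1-G(c))\,u'(X-kc)+(1+\kappa)\,G(c)\,u'(X+Y-mc).
\end{align*}
Both functions are continuously differentiable. We have $G(0)=0$, and $G(c)=1$ exactly when $c=h$. Thus $\chi(0)=u'(X)$ and $\chi(h)=(1+\kappa)u'(X)$. When $\kappa=0$, noncollinearity gives $\chi(c^*)\ne u'(X)$. Fix $\kappa>0$ so small that $\chi(c^*)\notin[\chi(0),\chi(h)]$.

By Sard's theorem, $\chi$ has a regular value $z_0$ strictly between $\chi(c^*)$ and the interval $[\chi(0),\chi(h)]$. In $[0,h]$ it has finitely many preimages, all interior, with at least one on each side of $c^*$. Surround them by disjoint compact intervals $I_1,\ldots,I_r\subset(0,h)$, $r\ge2$, on which $\chi'\ne0$. Choose $\rho>0$ such that
\begin{equation}\label{eq:rho}
|\chi(c)-z_0|>4\rho\quad\text{for }c\in[0,h]\setminus\textstyle\bigcup_j\operatorname{int}I_j.
\end{equation}

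Fix $w\in(Y,1)$ and let $\eps>0$ be small. Each bidder independently draws $s$ uniformly from $[0,1]$. With probability $\eps$ for bidders 1 and 2, and with probability one for all others, she has the \emph{low type} whose marginal values all equal $\eps s/4$. Otherwise she has a \emph{main type}. With $X_s=X+\eps s$ and $Y_s=Y+\kappa\eps s$, the main types of bidders 1 and 2 are
\[
\Bigl(\frac{X_s}k,\ldots,\frac{X_s}k,\,Y_s\Bigr)
\qquad\text{and}\qquad
\Bigl(w+\eps s,\,\frac{\eps(1+s)}2,\ldots,\frac{\eps(1+s)}2\Bigr).
\]
Joining the highest low type to the lowest main type by a segment gives a curve that is strictly increasing in every coordinate. These distributions therefore come from scalar signals. Proposition~\ref{prop:mixed} gives a mixed equilibrium.

Suppose there is a pure equilibrium. We derive a contradiction for all small $\eps$. All constants and error terms below are uniform over equilibria and types, and the constants do not depend on $\eps$.

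\pstep{2} We describe the bids above $\eps$. By Lemma~\ref{lem:low}, nobody overbids. Let $\beta$ be bidder 1's last bid and $\gamma$ bidder 2's first bid, with distribution functions $F_1$ and $F_2$. Among the bids of bidders $2,\ldots,n$, only $\gamma$ can exceed $\eps$.

If bidder 1's last bid exceeds $\eps$, she wins $k$ units for sure, and she wins the last exactly when that bid ranks ahead of $\gamma$. An optimal such vector is therefore \emph{flat}: all its coordinates are equal. A first bid of bidder 2 above $\eps$ wins exactly when it ranks ahead of $\beta$.

The flat bid $2\eps$ guarantees a main type of bidder 1 a surplus of at least $X_s-2k\eps$. A capped flat bid $c>\eps$ yields at most $X_s+Y_s-mc$. Hence $\beta\le h+O(\eps)<\bar h$ almost surely. The same bound holds for $\gamma$, because bidder 2 would lower a first bid that exceeded both $\eps$ and the essential supremum of $\beta$. She can secure surplus $w-\bar h$ at any main type. Every optimal first bid of a main type thus wins with probability at least $p_0=u_2(w-\bar h)/u_2(m)>0$.

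In the rest of this step, a change of bid means a change in bidder 1's flat bid or in bidder 2's first bid. Suppose one of $F_1,F_2$ has an atom at $c>\eps$. For small $\eta$, the other bidder never bids in $(c-\eta,c]$. Moving to $c+\eta$ would raise her chance of the contested unit by at least half the atom, at a cost of at most $2m\eta$, and that unit is worth at least $Y>\bar h$ to her. The bidder with the atom could then lower her bid without affecting her quantity, a contradiction. So $F_1$ and $F_2$ are continuous above $\eps$.

If one of these functions is constant on an open interval above $\eps$, then so is the other, since a bid in that interval could profitably be lowered. Such an interval cannot end at a point of the support: by continuity, bids at or just above its right endpoint would be worse than its midpoint. The two supports above $\eps$ are therefore a common interval $(\eps,\bar c]$. We set $\bar c=\eps$ if it is empty. For each of the two bidders, the optimal bids of main types are dense in this interval. It follows that $F_1(\eps)\ge p_0$.

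Let $\eps<c<c'\le\bar c$. If a main type $s$ of bidder 2 raises her first bid from $c$ to $c'$, keeping her capped later bids, her expected utility changes by
\[
[F_1(c')-F_1(c)]\,u_2(w+\eps s-c')-\theta F_1(c)(c'-c),
\]
where $\theta$ lies between the least and greatest slopes of $u_2$ on $[0,m]$. This change is nonpositive if $c$ is optimal and nonnegative if $c'$ is optimal. Density of optimal bids and continuity of $F_1$ give constants $0<a_0<a_1$ with
\begin{equation}\label{eq:F1}
a_0(c'-c)\le F_1(c')-F_1(c)\le a_1(c'-c)\qquad(\eps<c<c'\le\bar c).
\end{equation}

\pstep{3} We determine $F_2$. Consider a main type of bidder 1 with $\beta\le\eps$. Raising each of her bids to at least $2\eps$ costs at most $2m\eps$ and wins all units whenever $\gamma\le\eps$. Optimality thus gives $\Prb(\gamma\le\eps,\ Q_1<m)=O(\eps)$ at this type. In the same way, a main type of bidder 2 with $\gamma\le\eps$ has $\Prb(\beta\le\eps,\ Q_2=0)=O(\eps)$. At every outcome, either $Q_1<m$ or $Q_2=0$. Low types of these two bidders have probability $\eps$ each, so $F_1(\eps)F_2(\eps)=O(\eps)$. Hence $F_2(\eps)=O(\eps)$, and in particular $\bar c>\eps$.

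Let $W(s)$ be the best attainable payoff of bidder 1's main type $s$. It is $O(\eps)$-Lipschitz and at least $u(X_s-2k\eps)$. Since $F_1(\eps)\ge p_0>\eps$, some main type optimally chooses $\beta\le\eps$. She wins the last unit with probability at most $F_2(\eps)$. Therefore
\begin{equation}\label{eq:W}
W(s)=u(X)+O(\eps)\qquad(0\le s\le1).
\end{equation}
A flat bid $c\in(\eps,\bar c]$ gives $(1-F_2(c))u(X_s-kc)+F_2(c)u(X_s+Y_s-mc)\le W(s)$. Equivalently,
\[
F_2(c)\le f(s,c):=\frac{W(s)-u(X_s-kc)}{u(X_s+Y_s-mc)-u(X_s-kc)},
\]
with equality when $c$ is optimal for $s$. By density and continuity, $F_2=\min_sf(s,\cdot)$ on $(\eps,\bar c]$. By \eqref{eq:W}, $f(s,\cdot)\to G$ in $C^1[0,\bar h]$ as $\eps\to0$, uniformly in $s$. Thus both the supremum norm and the Lipschitz constant of $F_2-G$ on $(\eps,\bar c]$ tend to zero. Since $F_2(\bar c)=1$, we also have $\bar c\to h$.

\pstep{4} We examine how bidder 1's payoff varies with $s$. For a fixed bid vector $b\in[0,1]^m$, its derivative is $\eps\zeta(s,b)$, where
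\[
\zeta(s,b)=\E[\lambda(Q_1)\,u'(S)].
\]
Here $S$ is her surplus, $\lambda(q)=q/k$ for $q\le k$, and $\lambda(m)=1+\kappa$. There is a constant $K$ such that
\begin{equation}\label{eq:K}
|\zeta(s,b)-\zeta(s',b)|\le K\eps|s-s'|.
\end{equation}
For a flat bid $c\in(\eps,\bar c]$, $\zeta$ is given by the formula for $\chi(c)$ with $F_2,X_s,Y_s$ in place of $G,X,Y$. By Step 3, the difference $\zeta-\chi$, as a function of $c$, has supremum norm and Lipschitz constant tending to zero.

Next consider a main type's optimal vector $b$ whose last bid is at most $\eps$. It wins $m$ units with probability $O(\eps)$. Otherwise it yields surplus at most $X+\eps$, and at most $(X+\eps)(k-1)/k$ when $Q_1<k$. By \eqref{eq:W}, $(Q_1,S)\to(k,X)$ in probability. Hence $\zeta(s,b)=\chi(0)+o(1)$ for every $s$.

Let $b(\tau)$ be the equilibrium bid of bidder 1's main type $\tau$, with last coordinate $\beta(\tau)$. We discard a null set of types so that every $b(\tau)$ is optimal and capped and $\beta(\tau)\le\bar c$. Put $E_j=\{\tau:\beta(\tau)\in I_j\}$. \emph{These sets are disjoint because the strategy is pure.}

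Take $\eps$ small and fix any $s$. By \eqref{eq:rho} and the preceding estimates, $|\zeta(s,b(\tau))-z_0|\le3\rho$ implies $\tau\in\bigcup_jE_j$. On each $I_j$, $\zeta$ is a strictly monotone, uniformly bi-Lipschitz function of the flat bid, and its range contains $[z_0-3\rho,z_0+3\rho]$. Only main types bid in $I_j$. By \eqref{eq:F1}, there is a constant $A\ge1$ such that, for every $s$, every $j$, and every interval $J\subset[z_0-3\rho,z_0+3\rho]$,
\begin{align}
\Leb\{\tau:\zeta(s,b(\tau))\in J\}&\le A|J|,\label{eq:upper}\\
\Leb\{\tau\in E_j:\zeta(s,b(\tau))\in J\}&\ge|J|/A.\label{eq:lower}
\end{align}
Reduce $\eps$ so that $8AK\eps\le1$ and $2K\eps\le\rho$.

\pstep{5} We show that $z(s)=\zeta(s,b(s))$ increases at a definite rate. Let $s<s'$ and $d=s'-s$. Adding the optimality inequalities of these two types gives $\int_s^{s'}[\zeta(\tau,b(s'))-\zeta(\tau,b(s))]\,\mathrm d\tau\ge0$. By \eqref{eq:K},
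\[
z(s')\ge z(s)-K\eps d.
\]
Apply this inequality to the pairs $(s,\tau)$ and $(\tau,s')$, and use \eqref{eq:K} again. Every $\tau\in[s,s']$ satisfies
\[
z(s)-2K\eps d\le\zeta(s,b(\tau))\le z(s')+2K\eps d.
\]
If $z(s)$ and $z(s')$ are within $2\rho$ of $z_0$, then \eqref{eq:upper} gives $d\le A[z(s')-z(s)+4K\eps d]$. For all such pairs,
\begin{equation}\label{eq:growth}
z(s')-z(s)\ge\frac{s'-s}{2A}.
\end{equation}

\pstep{6} We reach a contradiction. Let $Z=\{s:|z(s)-z_0|\le\rho\}$. Take $s<s'$ in $Z$, put $d=s'-s$, and let $J=(z(s),\,z(s')-K\eps d)$. By \eqref{eq:growth}, $|J|\ge d/(4A)$.

Suppose $\zeta(s,b(\tau))\in J$. Then $|z(\tau)-z_0|\le2\rho$ by \eqref{eq:K}, so \eqref{eq:growth} applies to $\tau$. If $\tau<s$, it gives
\[
\zeta(s,b(\tau))\le z(\tau)+K\eps(s-\tau)<z(s).
\]
If $\tau>s'$, it gives
\[
\zeta(s,b(\tau))\ge z(\tau)-K\eps(\tau-s')-K\eps d>z(s')-K\eps d.
\]
Both conclusions contradict $\zeta(s,b(\tau))\in J$. So $\tau\in[s,s']$, and \eqref{eq:lower} yields
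\begin{equation}\label{eq:share}
\Leb(E_2\cap[s,s'])\ge\frac{s'-s}{4A^2}\qquad\text{for all }s<s'\text{ in }Z.
\end{equation}

Finally, apply \eqref{eq:lower} with $j=1$ to the interval $[z_0-\rho/2,z_0+\rho/2]$. Together with \eqref{eq:K}, it shows that $E_1\cap Z$ has positive measure. Choose a Lebesgue density point $s$ belonging to this set, and let $s'\downarrow s$ within it. Since $E_2$ is disjoint from $E_1$, its share of $[s,s']$ tends to zero. This contradicts \eqref{eq:share}. Hence, for all sufficiently small $\eps$, there is no pure-strategy equilibrium. \qed

\end{document}
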